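\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[The dimension formula for CPLIFS]{A short proof of the dimension formula for continuous piecewise linear iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prokaj, Raith and Simon proved that, under exponential separation, the attractor of a continuous piecewise linear iterated function system on the line has Hausdorff and box dimension equal to the smaller of $1$ and its natural dimension. We derive this theorem, in full generality, by one covering argument from Shmerkin's estimate for self-similar measures. The proof needs no Markov diagrams, graph-directed systems or ergodic theory. We also deduce the formula for typical translation parameters and almost every vector of slopes, and show by an example that ``almost every'' cannot be replaced by ``every''.
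\end{abstract}

\maketitle

\section{Introduction}

A \textbf{continuous piecewise linear iterated function system} (CPLIFS) is a finite list $\cF=\{f_k\}_{k=1}^m$ of continuous maps $\R\to\R$, each made of finitely many affine pieces with slopes in $(-1,1)\setminus\{0\}$. The maps need not be injective. Let $I$ be the smallest non-empty compact interval with $f_k(I)\subset I$ for all $k\in[m]:=\{1,\dots,m\}$. We leave aside the degenerate case in which $I$ is a point, so $m\geq2$. For a word $\bk=k_1\dots k_n$ put $f_\bk:=f_{k_1}\circ\dots\circ f_{k_n}$. The \textbf{cylinder intervals} $I_\bk:=f_\bk(I)$ determine the \textbf{attractor} \cite{Hut} as the decreasing intersection
\begin{equation}\label{eq:attractor}
  \Lambda=\bigcap_{n\geq1}\ \bigcup_{\bk\in[m]^n}I_\bk .
\end{equation}
The \textbf{natural pressure}
\[
  \Phi(s):=\limsup_{n\to\infty}\frac1n\log\sum_{\bk\in[m]^n}|I_\bk|^s
\]
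decreases strictly, and its unique zero $s_\cF$ is the \textbf{natural dimension} (see \cite{Bar,PRS}). By the root test, the series over all finite words
\begin{equation}\label{eq:series}
  \sum_{\bk}|I_\bk|^s\quad\text{converges for $s>s_\cF$ and diverges for $s<s_\cF$.}
\end{equation}

Let $b_{k,1}<\dots<b_{k,l(k)}$ be the \textbf{breaking points} of $f_k$, the points where its slope changes. We index the affine pieces by
\[
  A:=\{(k,j):k\in[m],\ j\in[l(k)+1]\},\qquad N:=\#A .
\]
For $a=(k,j)$ let $J_a$ be the $j$-th \emph{closed} interval of linearity of $f_k$, and let $S_a(x)=\rho_ax+t_a$ be the similarity that agrees with $f_k$ on $J_a$. Then $\cS:=\{S_a\}_{a\in A}$ is the \textbf{generated self-similar system}. For $w=a_1\dots a_n\in A^n$ we write
\[
  S_w:=S_{a_1}\circ\dots\circ S_{a_n},\qquad \rho_w:=\rho_{a_1}\cdots\rho_{a_n},\qquad r_w:=|\rho_w| .
\]
The empty word gives the identity. Put $r_{\min}:=\min_a r_a$ and $r_{\max}:=\max_a r_a$. Finally, let $\dist(S_u,S_v)$ be $|S_u(0)-S_v(0)|$ if $\rho_u=\rho_v$, and $\infty$ otherwise.

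\begin{definition}[Hochman \cite{Ho1}]\label{def:esc}
A self-similar system $\{S_a\}_{a\in A}$ satisfies the \textbf{Exponential Separation Condition (ESC)} if there is a $c\in(0,1)$ such that, for infinitely many $n$,
\begin{equation}\label{eq:esc}
  \dist(S_u,S_v)\geq c^n\quad\text{for all distinct }u,v\in A^n .
\end{equation}
\end{definition}

Our aim is a short proof of the following theorem.

\begin{theorem}[Prokaj, Raith and Simon {\cite[Theorem~1.4]{PRS}}]\label{thm:main}
If the self-similar system generated by a CPLIFS $\cF$ satisfies the ESC, then
\begin{equation}\label{eq:formula}
  \dimH\Lambda=\dim_{\rm B}\Lambda=\min\{1,s_\cF\}.
\end{equation}
\end{theorem}

Once the vector of slopes $\rho=(\rho_a)_{a\in A}$ is fixed, $\cF$ is described by its $N$ \textbf{translation parameters} $b_{k,j}$ and $f_k(0)$. Call a property \textbf{typical for $\rho$} if the translation parameters at which it fails form a set of packing dimension less than $N$. By Theorem~\ref{thm:main}, formula \eqref{eq:formula} is typical whenever the ESC is. In \cite[Theorem~1.2]{PRS} this consequence is stated for every $\rho$. In that generality it is false, and we prove the following corrected form.

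\begin{theorem}\label{thm:typical}\leavevmode
\begin{enumerate}[{\bf (a)}]
\item For Lebesgue almost every $\rho$, and for every $\rho$ with $r_{\max}\leq\frac12$, formula \eqref{eq:formula} holds outside a set of translation parameters of packing dimension at most $N-1$.
\item There is a vector of slopes for which $\dimH\Lambda<\min\{1,s_\cF\}$ on a non-empty open set of translation parameters.
\end{enumerate}
\end{theorem}

Section~\ref{sec:words} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:typical} serves only Theorem~\ref{thm:typical}.

\subsection{Self-similar measures on the line}

Without breaking points, Theorem~\ref{thm:main} is Hochman's theorem on self-similar sets \cite{Ho1}, so any proof needs some input from the self-similar theory. Ours is the following estimate.

\begin{theorem}[Shmerkin {\cite[Theorem~6.6 and Lemma~1.7]{Sh}}]\label{thm:shmerkin}
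Let $\{S_w\}_{w\in W}$ be a finite system of at least two contracting similarities of $\R$ that satisfies the ESC, and let $r_w>0$ be their contraction ratios. Define the similarity dimension $\alpha$ by $\sum_{w\in W}r_w^\alpha=1$, and let $\nu$ be the probability measure with $\nu=\sum_{w\in W}r_w^\alpha\,\nu\circ S_w^{-1}$. Then for every $\varepsilon>0$, all sufficiently short intervals $U$ satisfy
\[
  \nu(U)\leq|U|^{\min\{1,\alpha\}-\varepsilon}.
\]
\end{theorem}

Indeed, for these weights \cite[Theorem~6.6]{Sh} says that the $L^q$ dimension of $\nu$ is $\min\{1,\alpha\}$ for every $q>1$, and \cite[Lemma~1.7]{Sh} with $q$ large gives the displayed bound.

Jordan and Rapaport \cite{JR} used Shmerkin's work to find the dimension of projected ergodic measures. From their proof we borrow the idea of applying his estimate to long blocks in order to count the cylinders that meet an interval (Lemma~\ref{lem:count}). Related counts appear in \cite{BF,KLMS}.

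\subsection{Earlier work on CPLIFS}

Prokaj and Simon \cite{PS} proved \eqref{eq:formula} under the ESC for systems with small slopes whose attractor avoids the breaking points. Such an attractor is graph-directed, and they computed its dimension from the theorem of Jordan and Rapaport. They also showed that their hypotheses are typical for small slopes.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{PRS}, whose method is developed further in \cite{PR}. It builds a possibly infinite Markov diagram and approximates the spectral radius of the associated matrix by those of finite submatrices. This step requires a case analysis of the overlaps. The finite subdiagrams are then handled by the graph-directed result of \cite{PS}, which rests on \cite{JR} and hence on \cite{Sh}.

We start directly from \cite{Sh} and use none of the intermediate results. We do not look for Markov subsystems inside $\Lambda$. We use only that a subword of an itinerary is again an itinerary, which allows one economical cover of $\Lambda$ to be applied repeatedly. This way of reusing a cover is classical. It goes back to Furstenberg \cite{Fu} for sets invariant under multiplication by an integer, and to Falconer \cite{Fa} for sub-self-similar sets with the open set condition.

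\section{Admissible words}\label{sec:words}

\subsection{Building the words}

We record which affine pieces are used when a composition $f_\bk$ is applied to a point of $I$.

\begin{definition}
A word $w=a_1\dots a_n$ with $a_i=(k_i,j_i)\in A$ \textbf{lies over} $\bk=k_1\dots k_n$. Its \textbf{domain} is
\[
  D_w:=\{x\in I: S_{a_{i+1}\dots a_n}(x)\in J_{a_i}\text{ for all }i\in[n]\}.
\]
We call $w$ \textbf{admissible} if $D_w\neq\emptyset$. The set of admissible words, including the empty word, is denoted by $\cL$, and $\cL_n:=\cL\cap A^n$.
\end{definition}

\begin{lemma}\label{lem:words}\leavevmode
\begin{enumerate}[{\bf (a)}]
\item The domains of the admissible words $w$ over $\bk$ are closed intervals (possibly points) that cover $I$, and $f_\bk=S_w$ on $D_w$.
\item If $x\in D_{uv}$, then $x\in D_v$ and $S_v(x)\in D_u$. Hence every subword of an admissible word is admissible.
\end{enumerate}
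\end{lemma}

\begin{proof}
Each $D_w$ is an intersection of closed intervals. Since $f_{k_i}=S_{a_i}$ on $J_{a_i}$, we have $f_\bk=S_w$ on $D_w$. Given $x\in I$, we can choose $j_n,\dots,j_1$ in turn so that $x\in D_w$, because the intervals of linearity of each map cover $\R$. This proves (a). Part (b) follows from the definition, since $S_v(D_v)\subset I$ by (a).
\end{proof}

\subsection{Connection to the natural dimension}

Define
\[
  Z(s):=\sum_{w\in\cL}r_w^s,\qquad s_*:=\inf\{s>0:Z(s)<\infty\}.
\]
The number $s_*$ is finite, as $Z(s)<\infty$ whenever $\sum_{a\in A}r_a^s<1$. The first inequality below is due to Barreira \cite{Bar}, and we include its proof.

\begin{lemma}\label{lem:upper}
Every CPLIFS satisfies $\overline{\dim}_{\rm B}\Lambda\leq s_\cF\leq s_*$.
\end{lemma}

\begin{proof}
Let $s>s_\cF$ and $0<\delta<|I|$. By \eqref{eq:series}, only $O(\delta^{-s})$ words $\bk$ have $|I_\bk|>\delta$. Among their one-letter extensions, those whose cylinders have length at most $\delta$ provide a cover of $\Lambda$. Thus $\overline{\dim}_{\rm B}\Lambda\leq s$.

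By Lemma~\ref{lem:words}(a), $|I_\bk|\leq|I|\max_w r_w$, where $w$ runs over the admissible words over $\bk$. Each $w$ lies over only one $\bk$, so $\sum_\bk|I_\bk|^s\leq|I|^sZ(s)$ for all $s>0$. Now \eqref{eq:series} gives $s_\cF\leq s_*$.
\end{proof}

\subsection{Proof using the words}

We first restate Theorem~\ref{thm:shmerkin} as a count. Let $W\subset A^p$ contain at least two words, which we call \textbf{blocks}. For an interval $U$ with $0<|U|<1$, consider the strings of blocks $u=w_1\dots w_n$ with
\begin{equation}\label{eq:stop}
  r_{w_1\dots w_n}\leq|U|<r_{w_1\dots w_{n-1}} .
\end{equation}
Let $\Gamma(U)$ be the set of those among them for which $S_u(I)$ meets $U$.

\begin{lemma}\label{lem:count}
Assume that $\cS$ satisfies the ESC, and let $\alpha$ be the similarity dimension of $\{S_w\}_{w\in W}$. For every $\varepsilon>0$, all sufficiently short intervals $U$ satisfy
\[
  \#\Gamma(U)\leq|U|^{\min\{1-\alpha,0\}-\varepsilon}.
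\]
\end{lemma}

\begin{proof}
Appending the same word to $u$ and $v$ does not change $\dist(S_u,S_v)$. So if \eqref{eq:esc} holds for some $n\geq p$, then distinct strings of $q=\lfloor n/p\rfloor$ blocks give maps at distance at least $c^n\geq(c^{2p})^q$. Hence $\{S_w\}_{w\in W}$ satisfies the ESC. Let $\nu$ be its measure from Theorem~\ref{thm:shmerkin}.

Iterating the equation for $\nu$ gives $\nu=\sum_u r_u^\alpha\,\nu\circ S_u^{-1}$, summed over the strings \eqref{eq:stop}. Let $d$ be the diameter of $I\cup\operatorname{supp}\nu$, and let $U'$ be the closed $d|U|$-neighbourhood of $U$. Every $u\in\Gamma(U)$ has $S_u(\operatorname{supp}\nu)\subset U'$ and $r_u\geq r_{\min}^p|U|$. For short $U$ we obtain
\[
  \#\Gamma(U)\cdot\big(r_{\min}^p|U|\big)^\alpha\leq\nu(U')\leq\big((2d+1)|U|\big)^{\min\{1,\alpha\}-\varepsilon/2},
\]
and the spare factor $|U|^{-\varepsilon/2}$ absorbs the constants.
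\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:upper}, it suffices to prove $\dimH\Lambda\geq\beta:=\min\{1,s_*\}$. Suppose that $\dimH\Lambda<\beta-3\varepsilon$ for some $\varepsilon>0$, and put $s:=s_*-\varepsilon>0$. We show that $Z(s)<\infty$, which contradicts the definition of $s_*$.

Since $Z(s_*+\varepsilon)<\infty$, there is a $p\geq1$ with $\sum_{w\in\cL_p}r_w^{s_*+\varepsilon}\leq1$. Take $W:=\cL_p$ as the set of blocks. It has at least $m^p$ elements by Lemma~\ref{lem:words}(a), and its similarity dimension satisfies $\alpha\leq s_*+\varepsilon$. By Lemma~\ref{lem:count}, all sufficiently short intervals $U$ satisfy
\[
  \sum_{u\in\Gamma(U)}r_u^s\leq|U|^{s+\min\{1-\alpha,0\}-\varepsilon}\leq|U|^{\beta-3\varepsilon}.
\]
As $\Lambda$ is compact and $\dimH\Lambda<\beta-3\varepsilon$, we can cover $\Lambda$ by finitely many such open intervals $U_i$ with $\sum_i|U_i|^{\beta-3\varepsilon}\leq\frac12$. Thus $\Gamma:=\bigcup_i\Gamma(U_i)$ satisfies
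\begin{equation}\label{eq:half}
  \sum_{u\in\Gamma}r_u^s\leq\frac12 .
\end{equation}

By \eqref{eq:attractor} and compactness, there is an $n_0$ such that all cylinder intervals of level at least $n_0$ lie in $\bigcup_iU_i$. Enlarge $n_0$ so that $r_{\max}^{n_0-p}\leq\min_i|U_i|$. We claim that
\begin{equation}\label{eq:split}
  \text{every $w\in\cL$ longer than $n_0$ equals $uv$ with $u\in\Gamma$ and $v\in\cL$.}
\end{equation}
Take $x\in D_w$. By Lemma~\ref{lem:words}(a), the point $S_w(x)$ lies in some $U_i$. Cut $w$, from the left, into words of length $p$ and a shorter remainder. These words are blocks by Lemma~\ref{lem:words}(b), and the product of their ratios is at most $|U_i|$. Let $u$ be the shortest initial string of them with $r_u\leq|U_i|$, and write $w=uv$. By Lemma~\ref{lem:words}(b), $v\in\cL$ and $S_w(x)=S_u(S_v(x))\in S_u(I)$. So $u\in\Gamma(U_i)$, which proves \eqref{eq:split}.

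Let $Z_n$ be the sum of $r_w^s$ over the admissible words of length at most $n$. By \eqref{eq:split} and \eqref{eq:half},
\[
  Z_n\leq Z_{n_0}+\sum_{u\in\Gamma}r_u^s\,Z_n\leq Z_{n_0}+\tfrac12Z_n\qquad\text{for all }n.
\]
Hence $Z(s)\leq2Z_{n_0}<\infty$.
\end{proof}

\section{For which slopes is the formula typical?}\label{sec:typical}

\subsection{The case of small or generic slopes}

We show directly that the ESC is typical for the slopes in Theorem~\ref{thm:typical}(a). The argument is a linear version of Hochman's estimates for exceptional parameters \cite{Ho1,Ho2}. The change of parameters at the end comes from \cite{PS}.

Let $(e_a)_{a\in A}$ be the standard basis of $\R^A$, and let $t=(t_a)_{a\in A}$. For $u=a_1\dots a_n$ we have
\[
  S_u(0)=\langle\xi_u,t\rangle,\quad\text{where}\quad \xi_u:=\sum_{i=1}^n\rho_{a_1\dots a_{i-1}}e_{a_i}
\]
depends only on the slopes.

\begin{lemma}\label{lem:slopes}
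For almost every $\rho$, and for every $\rho$ with $r_{\max}\leq\frac12$, there is a $\gamma\in(0,1)$ such that
\begin{equation}\label{eq:gamma}
  \|\xi_u-\xi_v\|\geq\gamma^n\quad\text{for all large $n$ and all distinct }u,v\in A^n .
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho=\lambda\theta$ with $\lambda=r_{\max}$, and fix the direction $\theta$. For distinct $u,v\in A^n$, write $u=zu'$ and $v=zv'$, where $u'$ and $v'$ begin with different letters $a$ and $a'$. Then
\[
  P_{u,v}(\lambda):=\tfrac12\langle\xi_{u'}-\xi_{v'},\,e_a-e_{a'}\rangle
\]
is a polynomial in $\lambda$ of degree less than $n$, with constant term $1$ and coefficients in $[-1,1]$. Since $\xi_u-\xi_v=\rho_z(\xi_{u'}-\xi_{v'})$, we have
\[
  \|\xi_u-\xi_v\|\geq r_{\min}^n|P_{u,v}(\lambda)| .
\]
If $\lambda\leq\frac12$, then $P_{u,v}(\lambda)\geq2^{1-n}$, and \eqref{eq:gamma} follows.

Now fix $R\in(0,1)$. We have $P_{u,v}(0)=1$ and $|P_{u,v}(\zeta)|\leq(1-|\zeta|)^{-1}$ in the unit disc. By Jensen's formula, $P_{u,v}$ has at most $K=K(R)$ zeros with $|\zeta|\leq R$, counted with multiplicity. The real numbers within $(2N^2)^{-n}$ of such a zero, for some distinct $u,v\in A^n$, form a set of measure at most $2K\cdot2^{-n}$. By the Borel--Cantelli lemma, almost every $\lambda\in(0,R)$ avoids these sets for all large $n$. For such $\lambda$ and $n$, the product over all zeros $\zeta_j$ gives
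\[
  |P_{u,v}(\lambda)|=\prod_j|1-\lambda/\zeta_j|\geq(2N^2)^{-Kn}(1-\lambda/R)^n,
\]
so \eqref{eq:gamma} holds again. The vectors $\rho$ that satisfy \eqref{eq:gamma} for some $\gamma$ form a Borel set. We finish by letting $R\to1$ along a sequence and integrating over $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}(a)]
Fix a $\rho$ that satisfies \eqref{eq:gamma}. Let $E$ be the set of $t\in\R^A$ for which the ESC fails, and let $\delta\in(0,1)$. If $t\in E$, then for every large $n$ there are distinct $u,v\in A^n$ with $|\langle\xi_u-\xi_v,t\rangle|<(\gamma\delta)^n$. By \eqref{eq:gamma}, $t$ then lies within $\delta^n$ of one of the at most $N^{2n}$ hyperplanes $(\xi_u-\xi_v)^\perp$.

Thus $E$ is a countable union of bounded sets, each of which can be covered by $O(N^{2n}\delta^{-n(N-1)})$ balls of radius $\delta^n$ for all large $n$. It follows that
\[
  \dim_{\rm P}E\leq N-1+\frac{2\log N}{\log(1/\delta)},
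\]
and $\delta\to0$ gives $\dim_{\rm P}E\leq N-1$.

By continuity of $f_k$ we have $b_{k,j}=(t_{k,j+1}-t_{k,j})/(\rho_{k,j}-\rho_{k,j+1})$, while $f_k(0)$ is one of the numbers $t_{k,j}$. So the translation parameters for which the ESC fails lie in finitely many linear images of $E$, each of packing dimension at most $N-1$. Theorem~\ref{thm:main} applies to all other parameters.
\end{proof}

\subsection{The case of golden slopes}

Let $g:=(\sqrt5-1)/2$, so that $g+g^2=1$. As is familiar from Bernoulli convolutions, any two maps $T_i(x)=gx+\tau_i$ satisfy
\begin{equation}\label{eq:golden}
  T_1\circ T_2\circ T_2(x)=g^3x+\tau_1+\tau_2=T_2\circ T_1\circ T_1(x).
\end{equation}
No choice of translations removes this exact overlap. We place it inside an attractor of dimension less than $1$.

\begin{proof}[Proof of Theorem~\ref{thm:typical}(b)]
Let $m=3$ and $\eta:=1/100$. The maps $f_1$ and $f_2$ each have one breaking point, with slope $\eta$ to its left and slope $g$ to its right. The map $f_3$ is affine with slope $\eta$. Put $H:=[0,2]$ and $B:=[0,\frac14]$. Below, $\bv$ denotes a possibly empty word in the letters $1$ and $2$, and $|\bv|$ is its length. Consider the following conditions.
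\begin{enumerate}[{\bf (i)}]
\item All three maps send $H$ into its interior, and $f_1,f_2$ send $B$ into its interior.
\item Both breaking points lie strictly to the right of $B$, and strictly to the left of $f_{\bv3}(H)$ whenever $|\bv|\leq2$.
\item $f_{\bv3}(H)$ lies in the interior of $B$ whenever $|\bv|=3$.
\end{enumerate}
They define an open set of translation parameters. This set contains the system
\[
  f_1(x)=f_2(x)=\max\{gx,\ 0.3g+\eta(x-0.3)\},\qquad f_3(x)=1+\eta x .
\]
Indeed, here $f_1(B)\subset[0.18,0.19]$, $f_1(H)\subset[0.18,1.24]$, and $f_{\bv3}(H)=g^{|\bv|}\,[1,1.02]$ for $|\bv|\leq3$, while $g^2>0.3$ and $1.02g^3<\frac14$.

Take any system that satisfies (i)--(iii). Then $I\subset H$, and $|I|>0$ because $I$ contains the distinct fixed points of $f_1$ and $f_3$. Each $f_{\bv3}$ is affine on $H$, with slope
\[
  q_\bv=\eta g^{|\bv|}\ \text{ if }|\bv|\leq3,\qquad q_\bv=\eta^{|\bv|-2}g^3\ \text{ if }|\bv|\geq3 .
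\]
For $s>\sigma:=\log2/\log100$ put
\[
  G(s):=\sum_\bv q_\bv^s=\eta^s\Big(1+2g^s+4g^{2s}+\frac{8g^{3s}}{1-2\eta^s}\Big).
\]
Since $G(s)\to\infty$ as $s\downarrow\sigma$ and $G(1)<1$, there is an $s_0\in(\sigma,1)$ with $G(s_0)=1$. Summing over the words $\bk=\bv_13\dots\bv_n3$ gives
\[
  \sum_\bk|I_\bk|^{s_0}\geq|I|^{s_0}\sum_{n\geq1}G(s_0)^n=\infty .
\]
So $s_0\leq\min\{1,s_\cF\}$ by \eqref{eq:series}.

By continuity, there is an $s\in(\sigma,s_0)$ with $G(s)-q_{211}^s<1$. Every point of $\Lambda$ has an address $k_1k_2\dots$, meaning that it lies in $I_{k_1\dots k_n}$ for all $n$. The points with an address containing finitely many $3$'s lie in countably many Lipschitz images of the attractor of $\{f_1,f_2\}$. That attractor is contained in $B$, where both slopes equal $\eta$, so its dimension is at most $\sigma$.

By (ii) and \eqref{eq:golden}, $f_{2113}=f_{1223}$ on $H$. Hence, for every $n$, the remaining points of $\Lambda$ are covered by the intervals $f_{\bv_13\dots\bv_n3}(H)$ in which no $\bv_i$ equals $211$. The $s$-th powers of their lengths add up to $2^s(G(s)-q_{211}^s)^n$, which tends to $0$. Therefore
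\[
  \dimH\Lambda\leq s<s_0\leq\min\{1,s_\cF\}.\qedhere
\]
\end{proof}

\end{document}
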